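\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\EE}{\mathtt{E}}
\newcommand{\PX}{\mathbb{P}_{\bs X}}
\newcommand{\EX}{\mathbb{E}_{\bs X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\title{A short proof of condensation and symmetry-breaking\\ in the zero-range process with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

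\begin{abstract}
\noindent
Above a critical density, the zero-range process with random site fitnesses stores its surplus of particles in one site. Mailler, M\"orters and Ueltschi proved this, and showed that the site is the fittest one under strong disorder, whereas under weak disorder it is random and its rescaled fitness has a Gamma limit. We give a short, self-contained proof of these theorems. Condensation follows, for all strengths of disorder at once, from Bernstein's inequality and a union bound, and the Gamma law is read off from a Laplace transform. We also derive their quenched fluctuation theorem from the limit theorems for i.i.d.\ sums, correcting its normalisation on one boundary line of the phase diagram.
\end{abstract}

{\small\tableofcontents}

\section{Motivation and background}

This paper has two aims. The \emph{first} is to give a simple proof of the theorems of Mailler, M\"orters and Ueltschi~\cite{MMU16} on the existence and location of the condensate in a zero-range process with site disorder. The \emph{second} is to show that their theorem on the quenched fluctuations of the condensate needs no limit theory beyond that of i.i.d.\ sums.
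\medskip

In the \emph{zero-range process} of Spitzer~\cite{Spitzer}, $m$ particles jump between $n$ sites and interact only when they share a site. The stationary law gives the occupation numbers $q_1,\dots,q_n$ a weight $\prod_i X_i^{q_i}p_{q_i}$, where the sequence $(p_k)$ encodes the interaction and $X_i$ is the \emph{fitness} of site~$i$. For equal fitnesses, the formation of a condensate was studied by Jeon, March and Pittel~\cite{JMP00} and by Gro\ss kinsky, Sch\"utz and Spohn~\cite{GSS03}, and detailed descriptions of the condensed phase are due to Armend\'ariz and Loulakis~\cite{AL09} and Janson~\cite{Janson12}. The survey~\cite{CG14} also covers inhomogeneous systems.
\medskip

Godr\`eche and Luck~\cite{GL12} took $p_k$ of order $k^{-\beta}$, and independent fitnesses that fall within distance $x$ of their upper endpoint with probability of order $x^\gamma$. They predicted that the condensate occupies the fittest site if $\gamma>1$, and one of about $n^{1-\gamma}$ very fit sites if $\gamma<1$ and $\beta+\gamma>2$. This was established in~\cite{MMU16} by adapting the method of~\cite{Janson12}, and we know of no other proof. That proof starts from stable and Gaussian limit theorems for non-identically distributed variables. It then compares four events, using several exponential tilts and different estimates for $\gamma\le1$, for $1<\gamma<2$ and for $\gamma\ge2$.
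\medskip

We also write the stationary law as a law of independent variables conditioned on their sum. Three choices shorten the argument.
\begin{itemize}
\item[(1)] For $\gamma\ge1$ we divide the fitnesses by their maximum. The event on which we condition then has at least polynomial probability in every phase, so all events of superpolynomially small probability can be discarded.
\item[(2)] We truncate the occupation numbers at $n/\log^4n$, rather than at $\varepsilon n$. By Bernstein's inequality, a deviation of the truncated sum is then among the discarded events. The lower truncation level costs only logarithms in the union bound that excludes two large sites, where there is a power of $n$ to spare.
\item[(3)] For $\gamma<1$, site $i$ hosts the condensate with probability roughly proportional to $X_i^{\lambda n}$, where $\lambda$ is the surplus density. A moment of order $tn$ of the host's fitness is therefore a ratio of two power sums. Its limit is $(\lambda/(\lambda+t))^\gamma$, the Laplace transform of a Gamma law.
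\end{itemize}

The tools themselves are known. The normalisation in (1) is proposed in \cite[Section~7]{MMU16} as a way to study fluctuations for $\gamma\ge2$, but is not used in the proofs there. Sorting configurations by the number of summands above a truncation level, with an exponential bound for the others, is the standard approach to large deviations of heavy-tailed sums; see Nagaev~\cite{Nagaev79} and Denisov, Dieker and Shneer~\cite{DDS08}. The calculation of the main term in Lemma~\ref{lem:main} follows \cite{Janson12,MMU16}. Lemma~\ref{lem:V}\,(ii) and the two facts in our appendix have counterparts in the appendix of~\cite{MMU16}, and are proved again here. Passing from an annealed to a quenched limit theorem by a variance bound is a familiar device in random media; see for example~\cite{BS02}.

\medskip
\noindent{\bf Notation:} The letter $C$ denotes a finite deterministic constant, not always the same. For quantities depending on the disorder, limits and $o$-terms are understood in probability as $n\to\infty$, and $A_n=O_\PP(a_n)$ means that $(A_n/a_n)$ is tight. We set $0^0=1$.

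\section{Statement of the main results}

The assumptions and the numbering of the theorems are those of~\cite{MMU16}. Under $\PP$, let $\bs X=(X_1,X_2,\dots)$ be independent copies of a random variable $X$ with law $\mu$ on $[0,1]$. Let $(p_k)_{k\ge0}$ be a probability distribution with $p_0>0$. We suppose that, for some $\gamma>0$, $\beta>1$ and $\alpha_1,\alpha_2>0$,
\begin{equation}\label{eq:rv}
\mu([1-x,1])\sim\alpha_1x^\gamma\quad\text{as }x\downarrow0,
\qquad\qquad
p_k\sim\alpha_2k^{-\beta}\quad\text{as }k\to\infty.
\end{equation}
Put
\[
\Phi(x)=\sum_{k\ge0}p_kx^k,\qquad G(x)=\frac{x\Phi'(x)}{\Phi(x)},\qquad \rho^\star=\EE\, G(X).
\]
The function $\Phi$ is continuous on $[0,1]$, with $p_0\le\Phi\le\Phi(1)=1$. The quenched stationary law is
\begin{equation}\label{eq:can}
P_{\bs X}(Q_1=q_1,\dots,Q_n=q_n)=\frac1{Z_{m,n}}\prod_{i=1}^nX_i^{q_i}p_{q_i}
\qquad\text{for } q_1+\dots+q_n=m,
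\end{equation}
with expectation $E_{\bs X}$, and the annealed law is $P_{m,n}=\EE P_{\bs X}$. We ignore the exponentially unlikely event $X_1=\dots=X_n=0$, on which \eqref{eq:can} is undefined. Throughout, $n\to\infty$ and $m/n\to\rho\in(0,\infty)$. The two largest occupation numbers are $Q_n^{(1)}\ge Q_n^{(2)}$, and the two largest of $X_1,\dots,X_n$ are $X_n^{(1)}\ge X_n^{(2)}$.

\begin{thm}[Condensation]\label{th:cond}
Let $\beta+\gamma>2$. Then $\rho^\star$ is finite. For $\rho>\rho^\star$ we have, in $P_{m,n}$-probability,
\[
Q_n^{(1)}/n\to\rho-\rho^\star\qquad\text{and}\qquad Q_n^{(2)}/n\to0.
\]
\end{thm}

Let $I_n$ be the first site with occupation number $Q_n^{(1)}$. Its fitness and its fitness rank are
\[
F_n=X_{I_n}\qquad\text{and}\qquad K_n=1+\big|\{i\le n\colon X_i>F_n\}\big|.
\]
For a random variable $Z$ with continuous distribution function $H$, we write $Z_n\to Z$ \emph{in quenched distribution} if $P_{\bs X}(Z_n\le u)\to H(u)$ in $\PP$-probability for every $u\in\mathbb R$. The Gamma law with parameters $(\gamma,\lambda)$ has density proportional to $x^{\gamma-1}e^{-\lambda x}$ on $(0,\infty)$.

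\begin{thm}[Fitness rank of the condensate]\label{th:rank}
Let $\beta+\gamma>2$ and $\rho>\rho^\star$.
\begin{enumerate}[(i)]
\item For $\gamma>1$ we have $P_{m,n}(K_n=1)\to1$.
\item For $\gamma<1$ we have $(n^{\gamma-1}K_n)^{1/\gamma}\to K$ in quenched distribution, where $K$ has the Gamma law with parameters $\big(\gamma,(\rho-\rho^\star)\alpha_1^{-1/\gamma}\big)$.
\end{enumerate}
\end{thm}

\begin{thm}[Fitness of the condensate]\label{th:gamma}
Let $\gamma<1$, $\beta+\gamma>2$ and $\rho>\rho^\star$. Then $n(1-F_n)\to F$ in quenched distribution, where $F$ has the Gamma law with parameters $(\gamma,\rho-\rho^\star)$.
\end{thm}

The centring and the scale of the fluctuations are given by
\[
\nu_n=\frac1n\sum_{i=1}^nG(X_i),
\qquad\qquad
b_n=\begin{cases}
n^{1/(\beta+\gamma-1)}&\text{if }2<\beta+\gamma<3,\\
\sqrt{n\log n}&\text{if }\beta+\gamma=3,\\
\sqrt n&\text{if }\beta+\gamma>3.
\end{cases}
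\]

\begin{thm}[Quenched fluctuations of the condensate]\label{th:fluct}
Let $\gamma<1$, $\beta+\gamma>2$ and $\rho>\rho^\star$. Then
\[
\frac{Q_n^{(1)}-m+n\nu_n}{b_n}\to W
\]
in quenched distribution. The limit $W$ is non-degenerate. It is stable of index $\beta+\gamma-1$ if $\beta+\gamma<3$, and centred normal if $\beta+\gamma\ge3$.
\end{thm}

\begin{rmq}
On the line $\beta+\gamma=3$, the arXiv version of~\cite{MMU16} states Theorem~\ref{th:fluct} with $\sqrt n$ in place of $\sqrt{n\log n}$. Since $W$ is non-degenerate, the logarithm cannot be omitted. It arises because the averaged one-site law~\eqref{eq:pi} has infinite variance on this line. In all other cases the statements above agree with those of~\cite{MMU16}.
\end{rmq}

Section~\ref{sec:gc} introduces the independent variables with which we work. Theorem~\ref{th:cond} is proved in Section~\ref{sec:cond}, Theorems~\ref{th:rank} and~\ref{th:gamma} in Section~\ref{sec:gamma}, and Theorem~\ref{th:fluct} in Section~\ref{sec:fluct}. Appendix~\ref{app} contains two elementary facts about the fitnesses. From now on $\beta+\gamma>2$.

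\section{The grand canonical ensemble}\label{sec:gc}

Define normalised fitnesses $Y_1,\dots,Y_n\in[0,1]$ by
\[
Y_i=\frac{X_i}{M_n},\qquad\text{where}\quad
M_n=\begin{cases}1&\text{if }\gamma<1,\\ X_n^{(1)}&\text{if }\gamma\ge1.\end{cases}
\]
Under $\PX$, let $Q_1,\dots,Q_n$ be independent with
\[
\PX(Q_i=k)=\frac{p_kY_i^k}{\Phi(Y_i)},
\]
and let $S_n$ be their sum. On $\{S_n=m\}$ the normalisation multiplies every weight by the same factor, so
\[
P_{\bs X}=\PX(\;\cdot\mid S_n=m).
\]
Put $c=\alpha_1\Gamma(\gamma+1)$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:pi}
\pi_k:=p_k\,\EE\Big[\frac{X^k}{\Phi(X)}\Big]\sim c\,\alpha_2\,k^{-\beta-\gamma},
\qquad\text{and hence}\qquad
\rho^\star=\sum_{k\ge1}k\pi_k<\infty.
\end{equation}
For the rest of the paper we assume $\lambda:=\rho-\rho^\star>0$. The disorder enters our estimates through the non-increasing function
\[
V(r)=\sum_{i=1}^n\frac{Y_i^r}{\Phi(Y_i)},\qquad r>0.
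\]

\begin{lem}[Power sums]\label{lem:V}\leavevmode
\begin{enumerate}[(i)]
\item For fixed $k\ge1$ we have $p_kV(k)/n\to\pi_k$.
\item If $\gamma<1$ and $r_n/n\to t\in(0,\infty)$, where $r_n$ may depend on $\bs X$, then $n^{\gamma-1}V(r_n)\to c\,t^{-\gamma}$.
\item There is a tight sequence $R_n\ge1$ such that $\EE[V(r)/R_n]\le C(1+nr^{-\gamma})$ for all $n$ and all $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $0\le Y_i-X_i\le1-M_n\to0$, and $x^k/\Phi(x)$ is uniformly continuous. So we may replace $Y_i$ by $X_i$ and apply the law of large numbers.

(ii) Here $Y_i=X_i$, so $V(tn)$ is a sum of independent variables with values in $[0,1/p_0]$. Its variance is at most $1/p_0$ times its mean, and by Lemma~\ref{lem:moments} its mean is asymptotic to $c\,t^{-\gamma}n^{1-\gamma}\to\infty$. Chebyshev's inequality gives the claim for $r_n=tn$. The general case follows since $V$ is monotone and the limit is continuous in~$t$.

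(iii) Let $s=n^{1/\gamma}$ and $R_n=M_n^{-s}$, which is tight by Lemma~\ref{lem:extremes}. Then $Y_i^r\le Y_i^{r\wedge s}\le R_nX_i^{r\wedge s}$. By Lemma~\ref{lem:moments}, $\EE[V(r)/R_n]\le Cn(r\wedge s)^{-\gamma}\le C(1+nr^{-\gamma})$.
\end{proof}

Call site $i$ \emph{crowded} if $Q_i>L$, and let $T_n$ count the particles in the other sites, where
\[
L=\frac n{\log^4n},\qquad\qquad T_n=\sum_{i=1}^nQ_i\mathbf 1\{Q_i\le L\}.
\]

\begin{lem}[Truncated law of large numbers]\label{lem:LLN}
We have $\EX T_n/n\to\rho^\star$ and, with high $\PP$-probability,
\[
\PX\Big(|T_n-\EX T_n|>\frac n{\log n}\Big)\le2\exp\Big(-\frac{\log^2n}{2\rho}\Big).
\]
\end{lem}

\begin{proof}
Write $\EX T_n/n=\frac1n\sum_{1\le k\le L}kp_kV(k)$ and fix $\ell\ge1$. By Lemma~\ref{lem:V}\,(i), the sum over $k\le\ell$ converges to $\sum_{k\le\ell}k\pi_k$. By Lemma~\ref{lem:V}\,(iii) and $\sum_{k\le L}kp_k\le L$, the remainder satisfies
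\[
\EE\Big[\frac1{nR_n}\sum_{\ell<k\le L}kp_kV(k)\Big]\le C\Big(\frac Ln+\ell^{\,2-\beta-\gamma}\Big).
\]
As $(R_n)$ is tight, the first claim follows from Markov's inequality on letting $n\to\infty$ and then $\ell\to\infty$.

Bernstein's inequality \cite[Chapter~2]{BLM13} states that a sum of independent $[0,L]$-valued variables, with total variance~$v$, differs from its mean by more than $x$ with probability at most $2\exp(-x^2/(2v+2Lx/3))$. For $T_n$ we have $v\le L\,\EX T_n$. With $x=n/\log n$ the denominator is therefore at most $2L\rho n$ with high $\PP$-probability, because $\rho>\rho^\star$. This is the second claim.
\end{proof}

The next result is used only for Theorem~\ref{th:fluct}. A reader interested in the other three theorems can go directly to Section~\ref{sec:cond}.

We shall use that convergence in quenched distribution follows from pointwise convergence in $\PP$-probability of characteristic functions or, for nonnegative variables, of Laplace transforms. Indeed, by Fubini's theorem, every subsequence has a further subsequence along which, almost surely, the transforms converge at Lebesgue-almost every point. This suffices for weak convergence, by Fourier inversion of smooth test functions in the first case and by monotonicity of the transforms in the second.

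\begin{prop}[Grand canonical fluctuations]\label{prop:CLT}
If $\gamma<1$, then $(n\nu_n-S_n)/b_n\to W$ in quenched distribution under $\PX$, with $W$ as described in Theorem~\ref{th:fluct}.
\end{prop}

\begin{proof}
Let $a=\beta+\gamma-1>1$ and $\xi_j=Q_j-G(X_j)$, so that $S_n-n\nu_n=\sum_{j\le n}\xi_j$. Under the averaged law $\mathbb P=\EE\,\PX$ the $\xi_j$ are i.i.d.\ and centred, and $Q_1$ has law $(\pi_k)$. Minkowski's inequality and Lemma~\ref{lem:moments} give
\[
\|G(X)\|_a\le C\sum_{k\ge1}k^{1-\beta}\|X^k\|_a\le C\sum_{k\ge1}k^{-(\beta-1)-\gamma/a}<\infty,
\]
since $\beta-1+\gamma/a>(\beta-1+\gamma)/a=1$. Hence $\PP(G(X)>x)=o(x^{-a})$, and \eqref{eq:pi} yields
\[
\mathbb P(\xi_1>x)\sim\frac{c\,\alpha_2}a\,x^{-a},\qquad \mathbb P(\xi_1<-x)=o(x^{-a})\qquad\text{as }x\to\infty.
\]
For centred i.i.d.\ variables with such tails, the classical limit theorems \cite[Section~XVII.5]{Feller} state that $b_n^{-1}\sum_{j\le n}\xi_j$ converges in law to a non-degenerate limit, which is $a$-stable if $a<2$ and centred normal if $a\ge2$. Call this limit $-W$.

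It remains to show that the quenched characteristic function is close to its mean. Fix $t\in\mathbb R$ and let $\varphi_j=\EX e^{\mathrm it\xi_j/b_n}$. These variables are i.i.d.\ under $\PP$ and $|\varphi_j|\le1$, so
\[
\EE\Big|\prod_{j=1}^n\varphi_j-\EE\prod_{j=1}^n\varphi_j\Big|^2
=\big(\EE|\varphi_1|^2\big)^n-|\EE\varphi_1|^{2n}
\le n\big(\EE|\varphi_1|^2-|\EE\varphi_1|^2\big)
\le\EE\big[n|\varphi_1-1|^2\big].
\]
If $a\le2$, then $|\varphi_1-1|\le2\min\{1,|t|G(X_1)/b_n\}$, so $n|\varphi_1-1|^2$ tends to zero almost surely and is at most $4|t|^aG(X_1)^a$ for $n\ge3$. If $a>2$, then $|\varphi_1-1|\le\min\{2,t^2\EX\xi_1^2/(2n)\}$, so $n|\varphi_1-1|^2$ tends to zero almost surely and is at most $t^2\EX\xi_1^2$. In each case the bound is integrable, and dominated convergence finishes the proof.
\end{proof}

\section{The condensation effect}\label{sec:cond}

Let $\sigma=\max\{1-\gamma,0\}$. The assumptions $\beta>1$ and $\beta+\gamma>2$ together say that
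\begin{equation}\label{eq:gain}
1+\sigma-\beta<0.
\end{equation}
Put $k_\pm=m-\EX T_n\pm2n/\log n$. By Lemma~\ref{lem:LLN} we have $k_\pm/n\to\lambda$, so we may assume $k_->L$. With $S_n^{(i)}=\sum_{j\ne i}Q_j$, define
\begin{align*}
\cB_i&=\{\text{no site }j\ne i\text{ is crowded, and }k_-\le m-S_n^{(i)}\le k_+\},\\
\cE_i&=\cB_i\cap\{S_n=m\},\\
\cD_1&=\{|T_n-\EX T_n|>n/\log n\},\\
\cD_2&=\{S_n=m\text{ and at least two sites are crowded}\}.
\end{align*}
On $\cE_i$ we have $k_-\le Q_i\le k_+$, and $i$ is the only crowded site. Thus the events $\cE_i$ are disjoint, and $I_n=i$ on~$\cE_i$.

If no site $j\ne i$ is crowded, then $|S_n^{(i)}-T_n|\le L\le n/\log n$, so that $\cB_i$ or $\cD_1$ occurs. This has two consequences:
\begin{equation}\label{eq:cover}
\{S_n=m\}\subset\cD_1\cup\cD_2\cup\bigcup_{i=1}^n\cE_i,
\qquad\qquad
\cB_i^{\,c}\subset\cD_1\cup\{\text{some site is crowded}\}.
\end{equation}

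\begin{lem}\label{lem:error}
We have $\PX(\cD_1\cup\cD_2)=o(n^{\sigma-\beta})$ and $\min_i\PX(\cB_i)\to1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:LLN}, $\PX(\cD_1)$ decays faster than any power of $n$. Lemma~\ref{lem:V}\,(iii) gives $V(L)=O_\PP(n^\sigma\log^{4\gamma}n)$. Since $Y_i^k\le Y_i^L$ for $k>L$, we obtain
\begin{align*}
g_n&:=\sum_{j=1}^n\PX(Q_j>L)\le CL^{1-\beta}V(L)=O_\PP\big(n^{1+\sigma-\beta}\log^Cn\big),\\
h_n&:=\sum_{i=1}^n\max_{k>L}\PX(Q_i=k)\le CL^{-\beta}V(L)=O_\PP\big(n^{\sigma-\beta}\log^Cn\big).
\end{align*}
Given all occupation numbers except $Q_i$, at most one value of $Q_i$ makes $S_n=m$. Therefore
\[
\PX(\cD_2)\le\sum_{i\ne j}\PX(Q_j>L,\ Q_i>L,\ S_n=m)\le g_nh_n=o(n^{\sigma-\beta}),
\]
by~\eqref{eq:gain}. Finally, \eqref{eq:cover} gives $\PX(\cB_i^{\,c})\le\PX(\cD_1)+g_n\to0$.
\end{proof}

\begin{lem}\label{lem:main}
Let $\cC_i$ be an event determined by $\bs X$ and $(Q_j)_{j\ne i}$. Then, with errors not depending on $i$ or $\cC_i$,
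\[
(1-o(1))\,\frac{Y_i^{k_+}}{\Phi(Y_i)}\,\PX(\cB_i\cap\cC_i)
\le\frac{\PX(\cE_i\cap\cC_i)}{\alpha_2(\lambda n)^{-\beta}}
\le(1+o(1))\,\frac{Y_i^{k_-}}{\Phi(Y_i)}\,\PX(\cB_i\cap\cC_i).
\]
\end{lem}

\begin{proof}
Condition on $(Q_j)_{j\ne i}$. On $\cB_i\cap\cC_i$, the conditional probability of $\{S_n=m\}$ is $p_kY_i^k/\Phi(Y_i)$, where $k=m-S_n^{(i)}\in[k_-,k_+]$. Uniformly on this interval, $p_k=(1+o(1))\,\alpha_2(\lambda n)^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
Finiteness of $\rho^\star$ was shown in~\eqref{eq:pi}. If $\gamma\ge1$, then $V(k_+)\ge1$, because the fittest site has $Y_i=1$. If $\gamma<1$, then $n^{-\sigma}V(k_+)\to c\lambda^{-\gamma}$ by Lemma~\ref{lem:V}\,(ii). Sum the lower bound of Lemma~\ref{lem:main} over $i$, taking for $\cC_i$ the sure event, and use $\min_i\PX(\cB_i)\to1$. This shows that for some constant $\delta>0$, with high $\PP$-probability,
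\begin{equation}\label{eq:lower}
\PX(S_n=m)\ge\sum_{i=1}^n\PX(\cE_i)\ge(1-o(1))\,\alpha_2(\lambda n)^{-\beta}\,V(k_+)\ge\delta\,n^{\sigma-\beta}.
\end{equation}
By Lemma~\ref{lem:error}, the event $\cD_1\cup\cD_2$ is negligible in comparison. Hence \eqref{eq:cover} gives
\begin{equation}\label{eq:one}
P_{\bs X}\Big(\bigcup_{i=1}^n\cE_i\Big)=\frac{\sum_{i=1}^n\PX(\cE_i)}{\PX(S_n=m)}\to1.
\end{equation}
By bounded convergence the same holds under $P_{m,n}$. On this union we have $k_-\le Q_n^{(1)}\le k_+$ and $Q_n^{(2)}\le L$, which proves the theorem.
\end{proof}

\section{Symmetry-breaking and the Gamma law}\label{sec:gamma}

\begin{proof}[Proof of Theorem~\ref{th:rank}\,(i)]
Fix $\theta\in(1/\gamma,1)$. By Lemma~\ref{lem:extremes}, with high $\PP$-probability there is a unique fittest site $J_n$, and $Y_i\le1-n^{-\theta}$ for all $i\ne J_n$. Then
\[
\sum_{i\ne J_n}\PX(\cE_i)\le\sum_{i\ne J_n}\PX(Q_i>L)\le\frac n{p_0}\exp(-Ln^{-\theta})=o(n^{-\beta}).
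\]
Now \eqref{eq:lower} and \eqref{eq:one} give $P_{\bs X}(\cE_{J_n})\to1$, and $K_n=1$ on $\cE_{J_n}$.
\end{proof}

From here on $\gamma<1$, so that $Y_i=X_i$. All remaining statements come from one formula.

\begin{lem}\label{lem:laplace}
Let the events $\cC_i$ be as in Lemma~\ref{lem:main}, and suppose that $\max_i|\PX(\cC_i)-q|\to0$ for a constant $q$. Then, for every $t\ge0$,
\[
\sum_{i=1}^nX_i^{tn}\,P_{\bs X}(\cE_i\cap\cC_i)\to q\,\Big(\frac\lambda{\lambda+t}\Big)^\gamma.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:error}, $\PX(\cB_i\cap\cC_i)\to q$ uniformly in $i$. Multiply the inequalities of Lemma~\ref{lem:main} by $X_i^{tn}$ and sum over $i$. The outer terms become $(q+o(1))V(k_\pm+tn)$, so Lemma~\ref{lem:V}\,(ii) yields
\[
\sum_{i=1}^nX_i^{tn}\,\PX(\cE_i\cap\cC_i)=(q+o(1))\,c\,\alpha_2\,\lambda^{-\beta}(\lambda+t)^{-\gamma}\,n^{1-\beta-\gamma}.
\]
Taking $t=0$ and sure events $\cC_i$, we see from \eqref{eq:one} that $\PX(S_n=m)=(1+o(1))\,c\,\alpha_2\,\lambda^{-\beta-\gamma}n^{1-\beta-\gamma}$. Divide the first estimate by the second.
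\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
Let $Z_n=-n\log F_n$. Since $F_n=X_i$ on $\cE_i$, it follows from \eqref{eq:one} and Lemma~\ref{lem:laplace} that, for $t>0$,
\[
E_{\bs X}\,e^{-tZ_n}=\sum_{i=1}^nX_i^{tn}\,P_{\bs X}(\cE_i)+o(1)\to\Big(\frac\lambda{\lambda+t}\Big)^\gamma.
\]
This is the Laplace transform of $F$. Hence $Z_n\to F$ in quenched distribution, and $n(1-F_n)=n(1-e^{-Z_n/n})$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}\,(ii)]
For $u>0$ let $N(u)=|\{i\le n\colon n(1-X_i)\le u\}|$. This is a binomial variable with mean asymptotic to $\alpha_1u^\gamma n^{1-\gamma}\to\infty$, so $n^{\gamma-1}N(u)\to\alpha_1u^\gamma$. By the definition of $K_n$, whether or not there are ties,
\[
K_n\le N(u)\quad\Longleftrightarrow\quad n(1-F_n)\le u.
\]
Let $0<u<v\alpha_1^{-1/\gamma}<u'$. With high $\PP$-probability we have $N(u)\le v^\gamma n^{1-\gamma}\le N(u')$, and therefore
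\[
P_{\bs X}\big(n(1-F_n)\le u\big)\le P_{\bs X}\big((n^{\gamma-1}K_n)^{1/\gamma}\le v\big)\le P_{\bs X}\big(n(1-F_n)\le u'\big).
\]
Apply Theorem~\ref{th:gamma} and let $u$ and $u'$ tend to $v\alpha_1^{-1/\gamma}$. This proves the claim with $K=\alpha_1^{1/\gamma}F$.
\end{proof}

\section{Fluctuations of the condensate}\label{sec:fluct}

\begin{proof}[Proof of Theorem~\ref{th:fluct}]
Let $H$ be the distribution function of the limit $W$ in Proposition~\ref{prop:CLT}; it is continuous. Fix $u\in\mathbb R$ and put $\cC_i=\{n\nu_n-S_n^{(i)}\le ub_n\}$. For every $\varepsilon>0$ and every $i$,
\[
\PX\big(n\nu_n-S_n\le(u-\varepsilon)b_n\big)-\frac1{p_0}\sum_{k>\varepsilon b_n}p_k
\le\PX(\cC_i)\le\PX\big(n\nu_n-S_n\le ub_n\big),
\]
because the subtracted term bounds $\PX(Q_i>\varepsilon b_n)$. By Proposition~\ref{prop:CLT}, $\PX(\cC_i)\to H(u)$ uniformly in $i$. On $\cE_i$ we have $Q_n^{(1)}=m-S_n^{(i)}$. So \eqref{eq:one} and Lemma~\ref{lem:laplace}, with $t=0$, give
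\[
P_{\bs X}\big(Q_n^{(1)}-m+n\nu_n\le ub_n\big)=\sum_{i=1}^nP_{\bs X}(\cE_i\cap\cC_i)+o(1)\to H(u).\qedhere
\]
\end{proof}

\section{Further comments}

\subsubsection*{Joint law of fitness and size.}
Keeping $t>0$ in the last proof gives
\[
E_{\bs X}\big[F_n^{tn}\,\mathbf 1\{Q_n^{(1)}-m+n\nu_n\le ub_n\}\big]\to H(u)\Big(\frac\lambda{\lambda+t}\Big)^\gamma.
\]
Thus the limits in Theorems~\ref{th:gamma} and~\ref{th:fluct} hold jointly, with $F$ and $W$ independent.

\subsubsection*{Strong disorder.}
For $\gamma\ge1$ we have placed $Q_n^{(1)}$ within $2n/\log n$ of $m-\EX T_n$, and have not studied its fluctuations. For $\gamma>1$ these are discussed in \cite[Section~7]{MMU16}. The normalised ensemble suits that question, since $Y_{J_n}=1$ and so the two bounds of Lemma~\ref{lem:main} match at the fittest site.

\appendix

\section{Two facts about the fitnesses}\label{app}

\begin{lem}\label{lem:moments}
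We have $\EE X^r\le Cr^{-\gamma}$ for all $r>0$, and $\EE[X^r/\Phi(X)]\sim\alpha_1\Gamma(\gamma+1)\,r^{-\gamma}$ as $r\to\infty$.
\end{lem}

\begin{proof}
Write
\[
r^\gamma\,\EE X^r=\int_0^\infty r^\gamma\,\PP(X\ge e^{-u/r})\,e^{-u}\,du.
\]
By \eqref{eq:rv}, the integrand is at most $Cu^\gamma e^{-u}$ and converges to $\alpha_1u^\gamma e^{-u}$. This proves the bound, and shows that $r^\gamma\,\EE X^r\to\alpha_1\Gamma(\gamma+1)$. The factor $1/\Phi(X)$ does not affect the limit: it is bounded, it tends to one as $X\uparrow1$, and for each $\varepsilon>0$ the contribution of $\{X\le1-\varepsilon\}$ is exponentially small in $r$.
\end{proof}

\begin{lem}\label{lem:extremes}
The pair $n^{1/\gamma}\big(1-X_n^{(1)},\,1-X_n^{(2)}\big)$ converges in law to a pair $(A_1,A_2)$ with $0<A_1<A_2<\infty$ almost surely.
\end{lem}

\begin{proof}
Realise $1-X_i=f(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$, and $f$ is the quantile function of $1-X$. By \eqref{eq:rv}, $f(u)\sim(u/\alpha_1)^{1/\gamma}$ as $u\downarrow0$. The two smallest of $nU_1,\dots,nU_n$ converge jointly in law to the first two points $\tau_1<\tau_2$ of a unit rate Poisson process. The claim follows with $A_j=(\tau_j/\alpha_1)^{1/\gamma}$.
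\end{proof}

\begin{thebibliography}{99}

\bibitem{AL09}
I.~Armend\'ariz and M.~Loulakis.
Thermodynamic limit for the invariant measures in supercritical zero range processes.
\emph{Probab. Theory Related Fields} 145 (2009), 175--188.

\bibitem{BS02}
E.~Bolthausen and A.-S.~Sznitman.
On the static and dynamic points of view for certain random walks in random environment.
\emph{Methods Appl. Anal.} 9 (2002), 345--375.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{CG14}
P.~Chleboun and S.~Grosskinsky.
Condensation in stochastic particle systems with stationary product measures.
\emph{J. Stat. Phys.} 154 (2014), 432--465.

\bibitem{DDS08}
D.~Denisov, A.~B.~Dieker and V.~Shneer.
Large deviations for random walks under subexponentiality: the big-jump domain.
\emph{Ann. Probab.} 36 (2008), 1946--1991.

\bibitem{Feller}
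W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition.
Wiley, 1971.

\bibitem{GL12}
C.~Godr\`eche and J.~M.~Luck.
Condensation in the inhomogeneous zero-range process: an interplay between interaction and diffusion disorder.
\emph{J. Stat. Mech.} (2012), P12013.

\bibitem{GSS03}
S.~Gro\ss kinsky, G.~M.~Sch\"utz and H.~Spohn.
Condensation in the zero range process: stationary and dynamical properties.
\emph{J. Stat. Phys.} 113 (2003), 389--410.

\bibitem{Janson12}
S.~Janson.
Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation.
\emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{JMP00}
I.~Jeon, P.~March and B.~Pittel.
Size of the largest cluster under zero-range invariant measures.
\emph{Ann. Probab.} 28 (2000), 1162--1194.

\bibitem{MMU16}
C.~Mailler, P.~M\"orters and D.~Ueltschi.
Condensation and symmetry-breaking in the zero-range process with weak site disorder.
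\emph{Stochastic Process. Appl.} 126 (2016), 3283--3309.
Statements and numbering are quoted from arXiv:1509.07672.

\bibitem{Nagaev79}
S.~V.~Nagaev.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{Spitzer}
F.~Spitzer.
Interaction of Markov processes.
\emph{Adv. Math.} 5 (1970), 246--290.

\end{thebibliography}

\end{document}
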